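\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Accelerating propagation in a chemotaxis-growth system]
{A short proof of accelerating propagation in a chemotaxis-growth system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the parabolic-elliptic chemotaxis system with logistic source on the line. Wang and Xu proved that, when the damping is strong and the initial function decays slowly, the level sets accelerate and obey the same bounds as in the Fisher-KPP equation. We give a short proof of their theorem from the linear maximum principle alone. The main step is a linear inequality for the reciprocal of the cell density. No Harnack inequality, compactness argument or stability theorem is needed, and the proof also gives exponential convergence behind the front.
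\end{abstract}

\maketitle

\section{Introduction}

Cells that follow a chemical gradient can invade new territory in travelling bands, as Adler \cite{Adler} observed and Keller and Segel \cite{KS} modelled. A standard model for cells that multiply and secrete their own attractant is
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&u_t=u_{xx}-\chi(uv_x)_x+u(a-bu),&&x\in\R,\ t>0,\\
&0=v_{xx}-\lambda v+\mu u,&&x\in\R,\ t>0,\\
&u(x,0)=u_0(x),&&x\in\R.
\end{aligned}
\right.
\end{equation}
Here $u$ is the cell density, $v$ is the concentration of the attractant, and $\chi,a,b,\lambda,\mu$ are positive constants. As in the existence theory \cite{SS}, initial functions are taken bounded and uniformly continuous. We study those that are front-like,
\begin{equation}\label{front}
u_0>0\ \text{ in }\R,\qquad \liminf_{x\to-\infty}u_0(x)>0,\qquad \lim_{x\to+\infty}u_0(x)=0,
\end{equation}
and slowly decaying, in the sense that for some $\xi_0\in\R$
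\begin{equation}\label{slow}
u_0\in C^2([\xi_0,+\infty)),\qquad u_0'\leqslant0\ \text{ on }[\xi_0,+\infty),\qquad
\lim_{x\to+\infty}\frac{u_0''(x)}{u_0(x)}=0.
\end{equation}
The invasion is tracked through the level sets
\[
E_\omega(t)=\{x\in\R:\ u(x,t)=\omega\},\qquad 0<\omega<a/b.
\]

Without chemotaxis, \eqref{sys} is the Fisher-KPP equation, whose solutions spread at speed $2\sqrt a$ from compactly supported data \cite{KPP,AW}. Hamel and Roques \cite{HR} showed that under \eqref{front} and \eqref{slow} the level sets accelerate instead. They lie where $u_0(x)e^{at}$ is of order one, up to factors $e^{\pm\epsilon t}$.

For $\chi>0$ the system has no comparison principle. Its travelling waves and finite spreading speeds were studied in \cite{NPR,SStw,SSX}, and more general nonlocal advection in \cite{HH}. Slowly decaying data were treated by Wang and Xu, who proved the following result.

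\begin{theorem}[Wang and Xu {\cite[Theorem 1.1]{WX}}]\label{main}
Let $b>2\chi\mu$, and let $u$ solve \eqref{sys} with $u_0$ satisfying \eqref{front} and \eqref{slow}. Fix $\omega\in(0,a/b)$.
\begin{itemize}
\item[(i)] For each $t\geqslant0$, $u(x,t)\to0$ as $x\to+\infty$, while
\[
\lim_{t\to+\infty}\ \liminf_{x\to-\infty}u(x,t)=a/b.
\]
There is $T_\omega\geqslant0$ such that $E_\omega(t)$ is nonempty and compact for $t\geqslant T_\omega$.
\item[(ii)] Let $\epsilon\in(0,a)$ and $\gamma_1,\gamma_2>0$, and suppose that for large $t$
\[
u_0(\zeta(t))=\gamma_1e^{-(a+\epsilon)t},\qquad u_0(\eta(t))=\gamma_2e^{-(a-\epsilon)t}.
\]
Then $E_\omega(t)\subseteq[\eta(t),\zeta(t)]$ for all sufficiently large $t$.
\item[(iii)] $t^{-1}\inf E_\omega(t)\to+\infty$ as $t\to+\infty$.
\end{itemize}
\end{theorem}

The proof in \cite{WX}, the only one we know of, compares $u$ with two nonlinear auxiliary equations. The lower one rests on a Harnack-type inequality from \cite{SSX}, which bounds $v$ by a power of $u$ plus a small constant. Translates of a truncated subsolution then keep $u$ away from zero behind the front. To reach the level $a/b$, one passes to an entire solution by parabolic compactness and invokes the global stability theorem of \cite{SS}.

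We need none of these tools. Theorem \ref{main} will be read off from two pointwise estimates.

\begin{theorem}\label{est}
Under the assumptions of Theorem \ref{main}, for every $\epsilon\in(0,a)$ there are $C,\alpha>0$ such that, for all $x\in\R$ and $t\geqslant0$,
\begin{equation}\label{two}
u(x,t)\leqslant Cu_0(x)e^{(a+\epsilon)t},\qquad
\Big|u(x,t)-\frac ab\Big|\leqslant C\big(u_0(x)e^{(a-\epsilon)t}\big)^{-\alpha}.
\end{equation}
\end{theorem}

\noindent{\bf Main proof ideas.}
We regard $\chi v_x$ as a given bounded drift and use only linear comparison. The first estimate in \eqref{two} is then immediate, and it already shows that $v$ is small ahead of the front. Elsewhere, $b>2\chi\mu$ leaves small populations a positive, though reduced, growth rate. The layer in which only the reduced rate is available is thin on the exponential scale, so crossing it costs an arbitrarily small part of the exponent. This replaces the Harnack inequality. It takes only a few lines to make precise, because $1/u$ is a subsolution of a linear equation which has a sum of three exponentials as a supersolution. Once $u$ is bounded below behind the front, the equation for $u-a/b$ is a contraction in a weighted supremum norm. This replaces compactness and the stability theorem.

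\begin{remark}
Several ingredients come from earlier work. The upper barrier $u_0e^{(a+\epsilon)t}$ is that of \cite{HR,WX}. Controlling $v$ by an upper barrier while building a lower one is familiar from the construction of travelling waves \cite{SStw,SSX}, and the passage to $1/u$ is Bernoulli's substitution for the logistic equation. The contraction is a weighted version of the arguments that give stability of positive states in \cite{TW,SS,SSII}. What we add is the barrier for $1/u$ in Lemma \ref{lower} and the weight in Lemma \ref{conv}, which confines the contraction to the region behind the front.
\end{remark}

\begin{remark}
Used with $\epsilon/2$, the second estimate in \eqref{two} shows that $u\to a/b$ exponentially fast in time, uniformly on the set where $u_0(x)\geqslant e^{-(a-\epsilon)t}$. In \cite{WX} this convergence is obtained without a rate. Like \cite{WX}, we say nothing about the range $b\leqslant2\chi\mu$.
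\end{remark}

Section 2 recalls the existence of solutions and supplies a weight function and the maximum principle. Both theorems are proved in Section 3.

\section{Preparatory lemmas}

The only result we quote is the one that provides the solution.

\begin{lemma}[Salako and Shen \cite{SS}; see also \cite{SSX}]\label{exist}
If $b>\chi\mu$ and $u_0\geqslant0$ is bounded and uniformly continuous, then \eqref{sys} has a unique global nonnegative classical solution such that $u$ and $v$ are bounded, and $u$ is continuous, on $\R\times[0,T]$ for every $T>0$.
\end{lemma}

Next we replace $u_0$ by a comparable function that varies slowly on the whole line.

\begin{lemma}\label{weight}
Assume \eqref{front} and \eqref{slow}. For every $\sigma>0$ there is a nonnegative $h\in C^2(\R)$, vanishing near $-\infty$, such that
\[
|h'|\leqslant\sigma,\qquad |h''|\leqslant\sigma,\qquad h+\ln u_0\ \text{is bounded on }\R.
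\]
\end{lemma}

\begin{proof}
We first show that $u_0'/u_0\to0$ at $+\infty$. This was noted in \cite{HR}; we use the Taylor argument behind Landau's inequality. Given $\ell>0$, for large $x$ we have $u_0''(y)\leqslant\ell^{-2}u_0(y)\leqslant\ell^{-2}u_0(x)$ for all $y\geqslant x$. Hence
\[
0<u_0(x+\ell)\leqslant\tfrac32u_0(x)+\ell u_0'(x),
\]
so that $0\leqslant-u_0'(x)/u_0(x)\leqslant3/(2\ell)$. Thus $g=-\ln u_0$ satisfies $g'\to0$ and $g''=(g')^2-u_0''/u_0\to0$ at $+\infty$.

Fix a smooth $\Theta\geqslant0$ with $\Theta(s)=0$ for $s\leqslant0$ and $\Theta(s)=s$ for $s\geqslant1$. For $X>\xi_0$, the number $R=\sup_{x\leqslant X}g(x)$ is finite by \eqref{front}. Put $h=\Theta(g-R)$. Then $h=0$ on $(-\infty,X]$ and $h\in C^2(\R)$. For $x>X$,
\[
h'=\Theta'g',\qquad h''=\Theta''(g')^2+\Theta'g'',
\]
and both are at most $\sigma$ in absolute value if $X$ is large. Finally, $h-g$ is bounded because $g$ is bounded below.
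\end{proof}

The following form of the maximum principle is standard.

\begin{lemma}\label{mp}
Let $Q=\R\times(t_1,T]$, let $\beta$ and $q$ be bounded on $Q$, and write $\cL=\partial_t-\partial_{xx}+\beta\partial_x$. Suppose that $z\in C(\overline Q)\cap C^{2,1}(Q)$ satisfies $z\leqslant Ce^{|x|}$ and $z(\cdot,t_1)\leqslant0$, and that $(\cL+q)z\leqslant0$ wherever $z>0$. Then $z\leqslant0$ in $Q$.
\end{lemma}

\begin{proof}
For large $K$, the function $\psi=e^{Kt}\cosh2x$ satisfies $(\cL+q)\psi>0$. If $z$ is positive somewhere, then $z/\psi$ attains a maximum $s>0$ at a point of $Q$. At that point $z-s\psi$ attains its maximum $0$, so $(\cL+q)z\geqslant s(\cL+q)\psi>0$ although $z>0$. This is a contradiction.
\end{proof}

\section{Acceleration of the level sets}

Replacing $(u,v)$ by $(\frac bau,v)(x/\sqrt a,t/a)$ changes $(a,b,\lambda,\mu)$ into $(1,1,\lambda/a,\mu/b)$ and preserves the form of all hypotheses and conclusions. We therefore assume
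\[
a=b=1,\qquad k:=\chi\mu<\tfrac12 .
\]
The bounded solution of the second equation in \eqref{sys} is $v=\frac\mu\lambda J*u$, where $J(x)=\frac{\sqrt\lambda}2e^{-\sqrt\lambda|x|}$ has integral one. The first equation becomes
\begin{equation}\label{eq}
\cL u=u\big(1-(1-k)u-kJ*u\big),
\end{equation}
where $\cL$ is the operator of Lemma \ref{mp} with $\beta=\chi v_x$. Note that $|\beta(x,t)|\leqslant k\lambda^{-1/2}\|u(\cdot,t)\|_\infty$. Below, $c$ and $C$ denote positive constants independent of $x$ and $t$.

With $m=1/(1-k)$ we have $\cL u\leqslant u-u^2/m\leqslant m-u$, so Lemma \ref{mp} gives
\[
u\leqslant m+\|u_0\|_\infty e^{-t}.
\]
Hence $M:=\sup u$ is finite and $\beta$ is bounded for all time. Put $\kappa=(1-2k)/3$. Since $1-km\geqslant3\kappa$, there is also $t_0>0$ such that
\begin{equation}\label{rate}
r:=1-kJ*u\geqslant2\kappa\qquad\text{for }t\geqslant t_0.
\end{equation}

Fix $\epsilon\in(0,1)$ and let $\delta=\kappa\epsilon/2$, so that $\delta<\epsilon$ and $k+\delta<\frac12$. Let $\phi=e^{-h}$, with $h$ from Lemma \ref{weight} and $\sigma<\min\{1,\sqrt\lambda\}$. Then
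\begin{equation}\label{phi}
\phi\leqslant1,\qquad cu_0\leqslant\phi\leqslant Cu_0,\qquad \phi^{-1}\leqslant Ce^{|x|}.
\end{equation}
For $|p|\leqslant1$ we have $\cL\phi^p=p\,(h''-p(h')^2-\beta h')\phi^p$ and $\phi^p(x-y)\leqslant e^{\sigma|y|}\phi^p(x)$. We may therefore fix $\sigma$ so small that
\begin{equation}\label{flat}
|\cL\phi^p|\leqslant\delta|p|\phi^p,\qquad J*\phi^p\leqslant(1+\delta)\phi^p
\qquad\text{for all }|p|\leqslant1.
\end{equation}
Our barriers are built from the two functions
\[
A=\phi^{-1}e^{-(1-\delta)t},\qquad S=\phi^{-1}e^{-(1-\epsilon)t}.
\]
By \eqref{flat} and $\delta<\epsilon$, they satisfy
\begin{equation}\label{AS}
A\leqslant S,\qquad \cL A\geqslant-A,\qquad \cL S^p\geqslant-pS^p\quad\text{for }0<p\leqslant1.
\end{equation}

We begin with the upper bound, together with a rough lower bound that allows us to divide by $u$.

\begin{lemma}\label{upper}
For all $x\in\R$ and $t\geqslant0$, we have $c\phi e^{-Mt}\leqslant u\leqslant C\phi e^{(1+\delta)t}$.
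\end{lemma}

\begin{proof}
By \eqref{eq} and \eqref{flat},
\begin{gather*}
(\cL-1)u\leqslant0\leqslant(\cL-1)\big(\phi e^{(1+\delta)t}\big),\\
(\cL+M-1)u\geqslant0\geqslant(\cL+M-1)\big(\phi e^{-Mt}\big).
\end{gather*}
Both bounds hold at $t=0$ by \eqref{phi}, and Lemma \ref{mp} extends them to $t>0$.
\end{proof}

The main step is to bound $u$ from below in the region behind the front,
\[
D=\{(x,t):\ t\geqslant t_0,\ S(x,t)\leqslant1\}.
\]

\begin{lemma}\label{lower}
There is $c_0\in(0,1]$ such that $u\geqslant c_0$ in $D$.
\end{lemma}

\begin{proof}
Let $w=1/u$. By \eqref{eq},
\[
\cL w=-\frac{\cL u}{u^2}-\frac{2u_x^2}{u^3}\leqslant-rw+1-k,
\qquad\text{so}\qquad(\cL+r)w\leqslant1.
\]
We look for a supersolution of this linear inequality. Lemma \ref{upper} and \eqref{flat} give
\[
J*u\leqslant C\min\{1,\phi e^{(1+\delta)t}\}\leqslant C\big(\phi e^{(1+\delta)t}\big)^{1-\kappa}.
\]
Multiplying by $A$ and using $2\delta=\kappa\epsilon$, we find a constant $C_1$ such that
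\[
A\,(J*u)\leqslant C_1\phi^{-\kappa}e^{(2\delta-\kappa)t}=C_1S^\kappa .
\]
Hence, by \eqref{rate} and \eqref{AS}, for $t\geqslant t_0$,
\[
(\cL+r)A\geqslant-kA\,(J*u)\geqslant-C_1S^\kappa,\qquad
(\cL+r)S^\kappa\geqslant\kappa S^\kappa,\qquad (\cL+r)1\geqslant\kappa .
\]
It follows that
\[
W=A+\kappa^{-1}(C_1S^\kappa+1)\qquad\text{satisfies}\qquad(\cL+r)W\geqslant1 .
\]
By Lemma \ref{upper}, $w\leqslant C\phi^{-1}e^{Mt}$. This gives the growth condition of Lemma \ref{mp}, by \eqref{phi}. It also gives $w\leqslant C_2W$ at $t=t_0$ for some $C_2\geqslant1$. Therefore $w\leqslant C_2W$ for all $t\geqslant t_0$. In $D$ we have $A\leqslant S\leqslant1$, so $w$ is bounded there.
\end{proof}

It remains to raise this lower bound to the level $1$.

\begin{lemma}\label{conv}
Let $\alpha=\delta c_0$. Then $|u-1|\leqslant CS^\alpha$ for all $x\in\R$ and $t\geqslant0$.
\end{lemma}

\begin{proof}
Put $f=u-1$, $q=(1-k)u$ and $\theta=2(k+\delta)<1$. Fix $T>0$. Since $S^\alpha\geqslant e^{-t}$, the number
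\[
N=\sup_{\R\times[0,T]}\frac{|f|}{S^\alpha}
\]
is finite. Equation \eqref{eq} reads $(\cL+q)f=-ku\,J*f$, so \eqref{flat} gives
\begin{equation}\label{f}
|(\cL+q)f|\leqslant k(1+\delta)NuS^\alpha\leqslant\tfrac12\theta NuS^\alpha
\qquad\text{for }0<t\leqslant T.
\end{equation}
In $D$ we have $\alpha\leqslant\delta u$ by Lemma \ref{lower}, and so \eqref{AS} gives
\begin{equation}\label{S}
(\cL+q)S^\alpha\geqslant(1-k-\delta)uS^\alpha\geqslant\tfrac12uS^\alpha\qquad\text{in }D.
\end{equation}
Outside $D$, either $S>1$ or $t<t_0$. In both cases $S^\alpha\geqslant e^{-t_0}$, so that $|f|\leqslant C_3S^\alpha$ with $C_3=(M+1)e^{t_0}$.

Consider on $\R\times[0,T]$ the two functions
\[
z=\pm f-\max\{\theta N,C_3\}\,S^\alpha .
\]
They are bounded above. They are nonpositive outside $D$, and in particular at $t=0$. In $D$ they satisfy $(\cL+q)z\leqslant0$, by \eqref{f} and \eqref{S}. Lemma \ref{mp} yields $z\leqslant0$, that is, $N\leqslant\max\{\theta N,C_3\}$. Since $\theta<1$, this forces $N\leqslant C_3$, and $C_3$ does not depend on $T$.
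\end{proof}

\begin{proof}[Proof of Theorem \ref{est}]
Combine Lemmas \ref{upper} and \ref{conv} with \eqref{phi} and $\delta<\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Use \eqref{two} with $\epsilon=\frac12$. By \eqref{front}, the first estimate gives $u(x,t)\to0$ as $x\to+\infty$, and the second gives
\[
\limsup_{x\to-\infty}|u(x,t)-1|\leqslant Ce^{-\alpha t/2}.
\]
Thus $\liminf_{x\to-\infty}u(x,t)$ tends to $1$, and exceeds $\omega$ for large $t$. For such $t$, the closed set $E_\omega(t)$ is bounded, and it is nonempty by the intermediate value theorem.

(ii) Use \eqref{two} with $\epsilon/2$ at a point where $u=\omega\in(0,1)$. This gives
\begin{equation}\label{level}
ce^{-(1+\epsilon/2)t}\leqslant u_0(x)\leqslant Ce^{-(1-\epsilon/2)t}
\qquad\text{for all }x\in E_\omega(t).
\end{equation}
Hence, for large $t$ and all $x\in E_\omega(t)$,
\[
u_0(\zeta(t))<u_0(x)<u_0(\eta(t))<\inf_{(-\infty,\xi_0]}u_0 .
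\]
All three points therefore lie in $(\xi_0,+\infty)$, where $u_0$ is nonincreasing. So $\eta(t)<x<\zeta(t)$.

(iii) For any $\sigma>0$, Lemma \ref{weight} gives $-\ln u_0(x)\leqslant\sigma\max\{x,0\}+C_\sigma$ on $\R$. By \eqref{level} with $\epsilon=\frac12$, every $x\in E_\omega(t)$ satisfies
\[
\sigma\max\{x,0\}\geqslant\tfrac34t-C_\sigma'.
\]
Hence $\liminf_{t\to+\infty}t^{-1}\inf E_\omega(t)\geqslant3/(4\sigma)$, and $\sigma$ is arbitrary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adler}
{\sc J.~Adler}, {\em Chemotaxis in bacteria}, Science, 153 (1966), pp.~708--716.

\bibitem{AW}
{\sc D.~G. Aronson and H.~F. Weinberger}, {\em Multidimensional nonlinear diffusion arising in population genetics}, Adv. in Math., 30 (1978), pp.~33--76.

\bibitem{HH}
{\sc F.~Hamel and C.~Henderson}, {\em Propagation in a Fisher-KPP equation with non-local advection}, J. Funct. Anal., 278 (2020), 108426.

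\bibitem{HR}
{\sc F.~Hamel and L.~Roques}, {\em Fast propagation for KPP equations with slowly decaying initial conditions}, J. Differential Equations, 249 (2010), pp.~1726--1745.

\bibitem{KS}
{\sc E.~F. Keller and L.~A. Segel}, {\em Traveling bands of chemotactic bacteria: a theoretical analysis}, J. Theor. Biol., 30 (1971), pp.~235--248.

\bibitem{KPP}
{\sc A.~N. Kolmogorov, I.~G. Petrovsky, and N.~S. Piskunov}, {\em \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique}, Bull. Univ. \'Etat Moscou, S\'er. Internat., A1 (1937), pp.~1--26.

\bibitem{NPR}
{\sc G.~Nadin, B.~Perthame, and L.~Ryzhik}, {\em Traveling waves for the Keller-Segel system with Fisher birth terms}, Interfaces Free Bound., 10 (2008), pp.~517--538.

\bibitem{SS}
{\sc R.~B. Salako and W.~Shen}, {\em Global existence and asymptotic behavior of classical solutions to a parabolic-elliptic chemotaxis system with logistic source on $\R^N$}, J. Differential Equations, 262 (2017), pp.~5635--5690.

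\bibitem{SStw}
{\sc R.~B. Salako and W.~Shen}, {\em Spreading speeds and traveling waves of a parabolic-elliptic chemotaxis system with logistic source on $\R^N$}, Discrete Contin. Dyn. Syst., 37 (2017), pp.~6189--6225.

\bibitem{SSII}
{\sc R.~B. Salako and W.~Shen}, {\em Parabolic-elliptic chemotaxis model with space-time dependent logistic sources on $\R^N$. II. Existence, uniqueness, and stability of strictly positive entire solutions}, arXiv:1801.05310 (2018).

\bibitem{SSX}
{\sc R.~B. Salako, W.~Shen, and S.~Xue}, {\em Can chemotaxis speed up or slow down the spatial spreading in parabolic-elliptic Keller-Segel systems with logistic source?}, J. Math. Biol., 79 (2019), pp.~1455--1490.

\bibitem{TW}
{\sc J.~I. Tello and M.~Winkler}, {\em A chemotaxis system with logistic source}, Comm. Partial Differential Equations, 32 (2007), pp.~849--877.

\bibitem{WX}
{\sc Z.-A. Wang and W.-B. Xu}, {\em Acceleration of propagation in a chemotaxis-growth system with slowly decaying initial data}, Bull. Lond. Math. Soc., 55 (2023), doi:10.1112/blms.12738. Our references are to the version arXiv:2108.09036.

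\end{thebibliography}

\end{document}
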